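\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}'}
\newcommand{\Oc}{\overline{\Omega}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Diff}{\mathrm{Diff}_0}

\title[Elliptic problems in invariant spaces]{Elliptic boundary-value problems in spaces invariant under changes of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J40, 46E35; Secondary 35S05, 46B09}
\keywords{Elliptic boundary-value problem, Lions--Magenes theorems, invariance under diffeomorphisms, UMD space, H\"ormander spaces.}

\begin{document}

\begin{abstract}
The theorems on Fredholm solvability of regular elliptic boundary-value problems, including those of Lions--Magenes type, are proved for the scale generated by an arbitrary UMD Banach space of distributions that is preserved by changes of variables and does not consist of constants. No description of the norm is required. Many spaces without the UMD property are covered as well. We also find all Hilbert spaces with this invariance. Locally, they are exactly the H\"ormander spaces with an RO-varying radial weight.
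\end{abstract}

\maketitle

\section{Introduction and statement of the problem}\label{sec1}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain whose closure is a $C^\infty$-manifold with boundary $\Gamma$. Our subject is the problem
\begin{equation}\label{bvp}
Au=f\ \text{ in }\Omega,\qquad B_ju=g_j\ \text{ on }\Gamma,\quad j=1,\dots,q.
\end{equation}
The differential expressions $A$ and $B_j$ have smooth complex coefficients and orders $2q$ and $m_j\leq2q-1$. We suppose that \eqref{bvp} is regular elliptic \cite[Ch.~2]{LM} and write $B=(B_1,\dots,B_q)$.

Let $N,N^+\subset C^\infty(\Oc)$ be the finite-dimensional null spaces of \eqref{bvp} and of the formally adjoint problem. Green's formula provides boundary expressions $C_j^+$ such that the data of a smooth solution satisfy
\begin{equation}\label{orth}
(f,v)_\Omega+\sum_{j=1}^q(g_j,C_j^+v)_\Gamma=0\quad\text{for all }v\in N^+.
\end{equation}
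The basic result for Sobolev spaces reads as follows.

\medskip
\noindent\textbf{Theorem 0} \cite[Ch.~2, Sec.~5.4]{LM}. \emph{For $s\geq0$, the operator
$$
(A,B):H^{s+2q}(\Omega)\to H^s(\Omega)\oplus\bigoplus_{j=1}^qH^{s+2q-m_j-1/2}(\Gamma)
$$
is bounded and Fredholm, with kernel $N$ and with range given by \eqref{orth}.}
\medskip

Murach \cite{Murach} calls such a theorem \emph{generic}, since its spaces serve all problems of the given orders. For large negative $s$ the traces are lost. Lions and Magenes then restricted the class of right-hand sides, which makes the space of solutions depend on $A$. Murach gave these \emph{individual} theorems a general form. Below, $\mathcal O$ denotes extension by zero from $\Oc$ to $\R^n$.

\medskip
\noindent\textbf{Theorem M} \cite[Theorem 1]{Murach}. \emph{Let $s<0$, and let $Y\hookrightarrow\D(\Omega)$ be a Hilbert space. Suppose that $Y\cap C^\infty(\Oc)$ is dense in $Y$ and that $\|\mathcal Of\|_{H^s(\R^n)}\leq c\|f\|_Y$ on this set. Then $(A,B)$ extends by continuity to a Fredholm operator
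$$
\{u\in H^{s+2q}(\Omega):Au\in Y\}\to Y\oplus\bigoplus_{j=1}^qH^{s+2q-m_j-1/2}(\Gamma).
$$}

Theorems of these two kinds have been proved for one family of spaces after another. Generic theorems are known in H\"older and $L_p$-Sobolev spaces \cite{ADN}, in Besov and Triebel--Lizorkin spaces \cite{FR,Johnsen}, in Hilbertian H\"ormander spaces \cite{MM,AM14}, and in other spaces of generalized smoothness \cite{AM25}. For individual theorems beyond the Sobolev scale, see \cite{MM,ADM,CM21,CM24}. The proofs use an explicit description of the norm, or interpolation between spaces for which the result is already known.

This raises two questions. Which property of a space is responsible for these theorems? And is the list of known spaces complete, at least in the Hilbert case? One requirement is natural if a space is to be used on arbitrary smooth domains and manifolds: it should not depend on the choice of coordinates. We show that this requirement goes a long way towards answering both questions.

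Let $M$ be a connected $C^\infty$-manifold of dimension $n\geq2$ without boundary. Distributions on $M$ are regarded as generalized functions. Let $\Diff(M)$ be the group of diffeomorphisms joined to the identity by a compactly supported smooth isotopy. We call a Banach space $X$, continuously imbedded in $\D(M)$, \emph{invariant over $M$} if it contains a nonconstant distribution and
$$
u\circ\Phi\in X\quad\text{for all }u\in X,\ \Phi\in\Diff(M).
$$
This is a property of the set $X$. We do not assume that $X$ contains test functions or admits multiplication by them.

We prove generic and individual theorems for every invariant space with the UMD property. This property means that the Hilbert transform is bounded on $L_2(\R;X)$, so it concerns only the isomorphism class of $X$. Hilbert spaces have it, and so do closed subspaces and quotients of $L_p$ with $1<p<\infty$. We also prove that the invariant Hilbert spaces are, locally, precisely the members of the extended Sobolev scale of Mikhailets and Murach \cite[Sec.~2.4]{MM}. Thus there are no further coordinate-free Hilbert spaces to which their theory could be extended.

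The argument passes through the following two conditions.

\medskip
\noindent\textbf{Condition I.} The closed unit ball of $X$ is closed in the weak topology of $\D(M)$.

\medskip
\noindent\textbf{Condition II.} Every pseudodifferential operator of order $0$ and type $(1,0)$ with compactly supported Schwartz kernel maps $X$ into $X$.
\medskip

Two ideas carry the proofs. First, the composition of the trace with a Poisson operator is an integral of shears of $\R^n$ followed by pseudodifferential operators. This turns interior estimates into boundary estimates in any invariant norm. Second, multiplication by a function can be assembled from Fourier multipliers written in different coordinates. This yields Condition~II for UMD spaces.

We use several known devices: de Rham's regularization \cite{deRham}, transference \cite{CW,BGM}, the calculus of Boutet de Monvel \cite{BdM}, and Roitberg's generalized solutions \cite{Roitberg}. The description of null solutions of all Sobolev orders by their boundary data goes back to Seeley \cite{Seeley}. The nearest analogue of our classification known to us is the theorem of Arazy and Fisher \cite{AF} on M\"obius-invariant Hilbert spaces of analytic functions.

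Section~\ref{sec2} contains the statements, and Section~\ref{sec3} collects the tools. Theorem~\ref{th1} is proved in Section~\ref{sec4}, and the other results in Section~\ref{sec5}. The first consequences of invariance are derived in the appendix.

\section{Results}\label{sec2}

Let $X$ be invariant over $\R^n$ and satisfy Conditions I and II. Only the local properties of $X$ matter, so we first normalize its behaviour at infinity. Fix $\chi\in C_0^\infty(\R^n)$ with $\sum_{k\in\mathbb Z^n}\chi(\cdot-k)=1$. Let $X^0$ consist of all $u\in\D(\R^n)$ for which
$$
\|u\|_{X^0}:=\sup_{y\in\R^n}\|\chi\,u(\cdot+y)\|_X<\infty .
$$
We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and put, for $s\in\R$,
\begin{gather*}
X^s:=\jb D^{-s}X^0,\qquad X^s(\Omega):=\{u|_\Omega:u\in X^s\},\\
\partial X^s:=\{g\in\D(\Gamma):K_\Delta g\in X^s(\Omega)\}.
\end{gather*}
Here $K_\Delta g$ is the harmonic function in $\Omega$ with boundary value $g$. The norms are, respectively, $\|\jb D^su\|_{X^0}$, the quotient norm, and $\|K_\Delta g\|_{X^s(\Omega)}$. For example, $X=L_p(\R^n)$ with $1<p<\infty$ gives $X^s(\Omega)=H^s_p(\Omega)$ and $\partial X^s=B^{s-1/p}_{p,p}(\Gamma)$. We abbreviate
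$$
\mathcal B^s:=\bigoplus_{j=1}^q\partial X^{s+2q-m_j}.
$$

Our main result on the problem \eqref{bvp} is the following.

\begin{theorem}\label{th1}
Let a Banach space $X$ be invariant over $\R^n$ and satisfy Conditions $\mathrm I$ and $\mathrm{II}$.
\begin{itemize}
\item[(i)] There is a number $s_0$, depending only on $X$, such that for $s\geq s_0$ the space $\partial X^s$ consists of the traces on $\Gamma$ of the elements of $X^s(\Omega)$, and
\begin{equation}\label{gen}
(A,B):X^{s+2q}(\Omega)\to X^s(\Omega)\oplus\mathcal B^s
\end{equation}
is bounded and Fredholm. Its kernel is $N$, its range is given by \eqref{orth}, and its index is $\dim N-\dim N^+$.
\item[(ii)] Let $s\in\R$, and let $Y\hookrightarrow\D(\Omega)$ be a Banach space. Suppose that $Y\cap C^\infty(\Oc)$ is dense in $Y$ and that $\|\mathcal Of\|_{X^s}\leq c\|f\|_Y$ on this set. Then
\begin{equation}\label{ind}
(A,B):\{u\in X^{s+2q}(\Omega):Au\in Y\}\to Y\oplus\mathcal B^s
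\end{equation}
is bounded in the graph norm and Fredholm. Its kernel is $N$, and its range is given by \eqref{orth}.
\item[(iii)] Let $X$ be reflexive. Then the functions smooth on $\Oc$ are dense in the domain of \eqref{ind}. Moreover, for every $s\in\R$ such that $(A,B)$ extends from $C^\infty(\Oc)$ to a bounded operator \eqref{gen}, this operator is Fredholm, with kernel $N$ and index $\dim N-\dim N^+$.
\end{itemize}
\end{theorem}

In (ii), $\mathcal O$ is extended to $Y$ by continuity. The pairing $(f,v)_\Omega$ means $(\mathcal Of,v)$, and $Bu$ means the generalized boundary value $B(u,\mathcal OAu)$ of Proposition~\ref{prop1} below. For smooth $u$ it is the usual one.

For UMD spaces the two conditions need not be checked.

\begin{theorem}\label{th2}
Every UMD space invariant over $M$ satisfies Conditions $\mathrm I$ and $\mathrm{II}$.
\end{theorem}

\begin{corollary}\label{cor1}
All assertions of Theorem~$\ref{th1}$ hold for every UMD space invariant over $\R^n$.
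\end{corollary}

We turn to Hilbert spaces. The class RO consists of the Borel functions $\varphi:[1,\infty)\to(0,\infty)$ such that $\varphi(\lambda t)\asymp\varphi(t)$ uniformly in $t\geq1$ and $1\leq\lambda\leq2$. For $\varphi\in\mathrm{RO}$, the H\"ormander space $H^\varphi(\R^n)$ is defined by the norm
$$
\|u\|_\varphi:=\|\varphi(\jb\xi)\,\widehat u(\xi)\|_{L_2(\R^n)}.
$$
The space $H^\varphi(\Omega)$ is defined by restriction. The spaces $H^\varphi_{\rm loc}(M)$ and $H^\varphi_{\rm comp}(M)$ are defined in local coordinates, and both are denoted by $H^\varphi(M)$ if $M$ is compact. We put $\varphi_s(t):=t^s\varphi(t)$.

\begin{theorem}\label{th3}
A Hilbert space $X\hookrightarrow\D(M)$ is invariant over $M$ if and only if
$$
H^\varphi_{\rm comp}(M)\subseteq X\subseteq H^\varphi_{\rm loc}(M)
$$
for some $\varphi\in\mathrm{RO}$. The function $\varphi$ is unique up to the relation $\asymp$. In particular, if $M$ is compact, then $X=H^\varphi(M)$ with equivalence of norms.
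\end{theorem}

This determines the form of every generic theorem in invariant Hilbert spaces.

\begin{corollary}\label{cor2}
Let $E$ and $F$ be Hilbert spaces invariant over $\R^n$, and let $E(\Omega)$ and $F(\Omega)$ be their restrictions to $\Omega$. Let $G_j\hookrightarrow\D(\Gamma)$ be Banach spaces containing $C^\infty(\Gamma)$ as a dense subset. Suppose that, for one regular elliptic problem, $(A,B)$ extends from $C^\infty(\Oc)$ to a bounded Fredholm operator $E(\Omega)\to F(\Omega)\oplus G_1\oplus\dots\oplus G_q$. Then, for some $\varphi\in\mathrm{RO}$,
$$
F(\Omega)=H^\varphi(\Omega),\qquad E(\Omega)=H^{\varphi_{2q}}(\Omega),\qquad G_j=H^{\varphi_{2q-m_j-1/2}}(\Gamma).
$$
\end{corollary}

We now relate these results to earlier ones. The invariance of $H^\varphi$ is known, and so is the fact that these spaces exhaust the Hilbert interpolation spaces between Sobolev spaces \cite[Sec.~2.4]{MM}. The new part of Theorem~\ref{th3} is the necessity. It shows that, for a Hilbert space on a compact manifold, invariance already implies the interpolation property.

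For $X=L_2(\R^n)$ and non half-integer $s<0$, Theorem~\ref{th1} contains Theorem~M. It also applies to the normed Besov and Triebel--Lizorkin spaces, among them the H\"older--Zygmund spaces, and to the Morrey spaces with exponents in $(1,\infty)$. A further example is given by the Hardy spaces $\mathcal H^p_{FIO}$, $1<p<\infty$, for Fourier integral operators \cite{HPR}, in which we know of no earlier theorem on the problem \eqref{bvp}. The number $s_0$ obtained below is not optimal. For reflexive spaces, however, assertion (iii) shows that the generic theorem holds exactly as long as the boundary operators are bounded. Quasi-Banach spaces are not treated here.

The hypotheses of Theorems \ref{th2} and \ref{th3} cannot simply be omitted. The space $L_\infty$ is invariant and satisfies Condition~I but not Condition~II. On the circle, the positive and negative frequencies can be given different Sobolev orders. For vector fields, $\{u\in L_2:\operatorname{div}u\in L_2\}$ is an invariant Hilbert space of a different kind.

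\section{Auxiliary propositions}\label{sec3}

We use two facts without further comment. First, a linear or bilinear map between Fr\'echet spaces is continuous if it is separately continuous as a map into $\D$ and its target is continuously imbedded in $\D$. This follows from the closed graph and Banach--Steinhaus theorems.

Second, under Condition~I the norm of $X$ is a supremum of moduli of pairings with test functions, by the bipolar theorem. Hence the norm is lower semicontinuous on $\D$. Also, if $u_y$ depends continuously on $y$ in $\D$ and $\int\|u_y\|_Xdy<\infty$, then $\int u_y\,dy$ belongs to $X$ and has norm at most $\int\|u_y\|_Xdy$. A reflexive space satisfies Condition~I, because its unit ball is weakly compact.

Identify a coordinate neighbourhood in $M$ with $\R^n$. For a compact set $Q\subset\R^n$, let $X_Q$ be the subspace of the elements of $X$ supported in $Q$, and put $X_c:=\bigcup_QX_Q$. The next statement is proved in the appendix.

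\medskip
\noindent\textbf{Proposition A.} \emph{Let $X$ be invariant over $M$ and satisfy Condition $\mathrm I$.
\begin{itemize}
\item[(i)] $X_c$ is preserved by every diffeomorphism of $\R^n$ smoothly isotopic to the identity. The operators $X_Q\to X$, $u\mapsto u\circ a$, are uniformly bounded when $a$ runs through a compact set of affine maps with positive determinant.
\item[(ii)] For every $u\in X$ and every ball $Q\subset\R^n$, there is $v\in X_c$ such that $u-v$ is smooth near $Q$.
\item[(iii)] $C_0^\infty(\R^n)\subset X$. For every $Q$ there is $\ell\geq0$ such that $H^\ell_Q(\R^n)\hookrightarrow X_Q\hookrightarrow H^{-\ell}(\R^n)$.
\end{itemize}}
\medskip

The remaining propositions are known. For an integer $k>2q$, put
$$
\mathcal R_k:=\{(u,f)\in H^{2q-k}(\Omega)\oplus H^{-k}_{\Oc}(\R^n):Au=f\text{ in }\Omega\}.
$$

\begin{proposition}[{\cite[Theorems 4.1.1, 5.3.1, 6.1.1, 6.2.1]{Roitberg}; see \cite[Sec.~3]{Murach}}]\label{prop1}
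The pairs $(u,\mathcal OAu)$ with $u\in C^\infty(\Oc)$ are dense in $\mathcal R_k$, and $B$ extends from them by continuity. The operator
$$
\mathcal R_k\to H^{-k}_{\Oc}(\R^n)\oplus\bigoplus_{j=1}^qH^{2q-k-m_j-1/2}(\Gamma),\qquad(u,f)\mapsto(f,B(u,f)),
$$
is bounded. Its kernel is $N\times\{0\}$, and its range is given by \eqref{orth}.
\end{proposition}

Let $\mathcal N_A$ be the set of all $u\in\D(\R^n)|_\Omega$ such that $Au\in C^\infty(\Oc)$. For $u\in\mathcal N_A$ we write $Bu:=B(u,\mathcal OAu)$. Proposition~\ref{prop1} and Theorem~0 give
\begin{equation}\label{reg}
u\in\mathcal N_A,\quad Bu\in C^\infty(\Gamma)^q\quad\Longrightarrow\quad u\in C^\infty(\Oc).
\end{equation}

Write $x=(x',x_n)$. Let $S^d$ be the class $S^d_{1,0}(\R^n\times\R^n)$, with estimates uniform in $x$. Let $S^d(\mathcal S)$ consist of the smooth functions $\kappa(x',\xi',t)$, $t\in\R$, such that
$$
|t^k\partial_t^l\partial_{x'}^\beta\partial_{\xi'}^\alpha\kappa|\leq c_{kl\alpha\beta}\jb{\xi'}^{d-|\alpha|}\quad\text{for all }k,l,\alpha,\beta.
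$$
Since $\jb\xi=\jb{\xi'}\jb{\xi_n/\jb{\xi'}}$, the chain rule shows that
\begin{equation}\label{symb}
\kappa\mapsto\kappa\bigl(x',\xi',\xi_n/\jb{\xi'}\bigr)\quad\text{is continuous from }S^d(\mathcal S)\text{ to }S^d.
\end{equation}
With $\kappa\in S^d(\mathcal S)$ we associate the operators
\begin{align}
Kg(x)&=(2\pi)^{1-n}\int e^{ix'\cdot\xi'}\kappa(x',\xi',\jb{\xi'}x_n)\,\widehat g(\xi')\,d\xi',\label{K}\\
Tu(x')&=(2\pi)^{1-n}\iint e^{ix'\cdot\xi'}\jb{\xi'}\,\kappa(x',\xi',\jb{\xi'}x_n)\,(\mathcal F_{x'}u)(\xi',x_n)\,dx_n\,d\xi'.\label{T}
\end{align}

Near each point of $\Gamma$, some element of $\Diff(\R^n)$ transforms $\Omega$ into $\{x_n>0\}$. We use only such boundary charts. A \emph{Poisson operator of degree $d$} is a finite sum of operators \eqref{K}, written in boundary charts and multiplied on both sides by cut-off functions, plus an operator with a smooth compactly supported kernel. A \emph{trace operator of degree $d$} is defined in the same way from \eqref{T}.

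These operators act continuously from $\D(\Gamma)$ to $\D(\R^n)$ and from $\D(\R^n)$ to $\D(\Gamma)$, respectively. On $\Omega$ they are the Poisson operators and the trace operators of class zero of Boutet de Monvel. All of the latter arise in this way, because a symbol given for $t\geq0$ can be extended to $t\in\R$ by Seeley's extension operator.

\begin{proposition}[{\cite{BdM}, \cite[Ch.~10, 11]{Grubb}}]\label{prop2}\
\begin{itemize}
\item[(i)] Composition with a pseudodifferential operator of order $e$ on $\Gamma$ raises the degree of a Poisson or trace operator by $e$. If $K$ and $T$ have degree $0$ and local symbols $\kappa_K$ and $\kappa_T$, with $\kappa_T=0$ for $t\leq0$, then $TK$ is a pseudodifferential operator with principal symbol $\int\kappa_T\kappa_K\,dt$.
\item[(ii)] There are classical Poisson operators $K_j$ of degree $-m_j$ such that $K_jg\in\mathcal N_A$ and $B_iK_jg-\delta_{ij}g\in C^\infty(\Gamma)$ for all $g\in\D(\Gamma)$. For fixed $x'$ and $\xi'\neq0$, their principal symbols are linearly independent exponential polynomials in $t>0$. The operator $K_\Delta$ is a Poisson operator of degree $0$.
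\item[(iii)] Let $P$ be a properly supported parametrix of an elliptic extension of $A$ to a neighbourhood of $\Oc$. There are trace operators $T_j$ of degree $m_j-2q$ such that $B_jPf=T_jf$ for $f\in C_0^\infty(\Omega)$.
\end{itemize}
\end{proposition}

By (ii) and \eqref{reg},
\begin{equation}\label{rep}
u-\sum_{j=1}^qK_jB_ju\in C^\infty(\Oc)\quad\text{for every }u\in\mathcal N_A.
\end{equation}

\begin{proposition}[{\cite[Ch.~4, 5]{HNVW}}]\label{prop3}
A UMD space $X$ is reflexive. Every scalar symbol $b(\xi)\in S^0$ is a Fourier multiplier on $L_2(\R^n;X)$.
\end{proposition}

\begin{proposition}[{\cite[Sec.~2.2]{H63}, \cite[Sec.~2.4]{MM}}]\label{prop4}
Let $\varphi\in\mathrm{RO}$. The class $H^\varphi_{\rm loc}$ is preserved by smooth multipliers and by diffeomorphisms. The operator $(1-\Delta_\Gamma)^{s/2}$ maps $H^{\varphi_s}(\Gamma)$ onto $H^\varphi(\Gamma)$. For large $s$, the traces of $H^{\varphi_s}(\Omega)$ on $\Gamma$ form the space $H^{\varphi_{s-1/2}}(\Gamma)$.
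\end{proposition}

Finally, $\varphi(\jb{\xi+\eta})\leq c\jb\xi^k\varphi(\jb\eta)$ for some $k$. Therefore, if $0\neq\zeta\in C_0^\infty(\R^n)$, then
\begin{equation}\label{wave}
\|\zeta e^{itx_1}\|_\varphi\asymp\varphi(t),\qquad t\geq1.
\end{equation}

\section{Proof of the main result}\label{sec4}

In this section $X$ satisfies the hypotheses of Theorem~\ref{th1}. We begin with the scale $X^s$.

\begin{lemma}\label{lem1}
There are numbers $\ell,L\geq0$ such that the following holds for all $s,d\in\R$.
\begin{itemize}
\item[(i)] Operators with symbols in a bounded subset of $S^d$ are uniformly bounded from the Banach space $X^s$ to $X^{s-d}$.
\item[(ii)] $X^s$ is preserved by $\Diff(\R^n)$, and $C_0^\infty(\R^n)\subset X^s\subset H^{s-\ell}_{\rm loc}(\R^n)$.
\item[(iii)] $\|u\circ g\|_{X^0}\leq c\,(\|g\|+\|g^{-1}\|)^L\|u\|_{X^0}$ for every matrix $g$ with $\det g>0$.
\end{itemize}
\end{lemma}

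\begin{proof}
By Condition~II, $X$ admits multiplication by test functions. Write $\zeta=\sum_k\zeta\,\chi(\cdot-k)$ and use Proposition~A(i). This gives
\begin{equation}\label{cut}
\sup_y\|\zeta\,u(\cdot+y)\|_X\leq c\|u\|_{X^0}
\end{equation}
uniformly for $\zeta$ in a bounded subset of $C_0^\infty(\R^n)$. Together with Proposition~A(i), this shows that $X$ and $X^0$ have the same compactly supported elements. By Proposition~A(iii), the elements of $X^0$ lie uniformly locally in some $H^{-\ell}$. Hence $X^0\hookrightarrow\mathcal S'(\R^n)$. The space $X^0$ inherits Condition~I and is complete.

For (i) it suffices to take $s=d=0$. Let $\zeta=1$ near $\operatorname{supp}\chi$. By Condition~II, the map $(b,v)\mapsto\chi\,b(x,D)v$ is continuous from $S^0\times X_{\operatorname{supp}\zeta}$ to $X$. The kernel of $\chi\,b(x,D)(1-\zeta)$ is a Schwartz function depending continuously on $b$. So \eqref{cut} gives $\|\chi\,b(x,D)u\|_X\leq c\|u\|_{X^0}$ uniformly on bounded sets of symbols. Translation in $x$ preserves the seminorms of $S^0$, and (i) follows.

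Let $\Phi\in\Diff(\R^n)$, and let $\zeta=1$ near the support of $\Phi$. Then $u\circ\Phi-u=(\zeta u)\circ\Phi-\zeta u$, so $\Phi$ preserves $X^0$. Conjugation by $\Phi$ takes $\jb D^{-s}$ into an operator with symbol in $S^{-s}$. Hence $\Phi$ preserves $X^s$, by (i). The inclusions in (ii) follow from the case $s=0$, from (i), and from the local Sobolev continuity of $\jb D^{-s}$.

For $g$ in a compact set, (iii) follows from \eqref{cut}, Proposition~A(i), and the identity
$$
\chi\cdot(u\circ g)(\cdot+y)=\bigl[(\chi\circ g^{-1})\,u(\cdot+gy)\bigr]\circ g.
$$
By the polar decomposition, an arbitrary $g$ is a rotation times $h^j$, where $h$ is symmetric with spectrum in $[1/2,2]$ and $j\leq1+\log_2(\|g\|+\|g^{-1}\|)$. Iteration proves (iii).
\end{proof}

Put $s_0:=\max\{\ell,L\}+2$. For $r\geq s_0$ we have $X^r\subset H^2_{\rm loc}$, so the trace $\gamma u:=u|_\Gamma$ is defined on $X^r$. The next lemma is the key step.

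\begin{lemma}\label{lem2}
Let $r\geq s_0$, and let $K$ be a Poisson operator of degree $d\in\R$. Then $K\gamma$ maps $X^r$ into $X^{r-d}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem1}, we may assume that $u\in X^r$ has compact support, that $\Gamma=\{x_n=0\}$, and that $K$ is given by \eqref{K}. It is enough to show that $K\gamma u$ belongs to $X^{r-d}$ locally. A part of $\kappa$ with bounded $\xi'$ contributes a smooth function. After a partition of unity in $\xi'$, we may therefore suppose that $|\xi_l|\geq c\jb{\xi'}$ on $\operatorname{supp}\kappa$ for a fixed $l<n$.

Consider the shears
$$
S_av(x):=v(x-ax_ne_l),\qquad\widehat{S_av}(\xi)=\widehat v(\xi',\xi_n+a\xi_l),\qquad a\in\R.
$$
Let first $v\in\mathcal S(\R^n)$ and $u=\jb D^{-r}v$. If $\xi_l\neq0$, then for every $\xi_n$
$$
\widehat{\gamma u}(\xi')=\frac{|\xi_l|}{2\pi}\int_\R\widehat u(\xi',\xi_n+a\xi_l)\,da .
$$
Let $\widehat\kappa$ be the Fourier transform of $\kappa$ in $t$. Apply Fourier inversion in $x_n$ to the symbol in \eqref{K} and insert the last formula. We obtain
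\begin{equation}\label{shear}
K\gamma\jb D^{-r}v=\int_\R b_a(x,D)\,S_av\,da,
\end{equation}
where
$$
b_a(x,\xi)=\frac{|\omega|}{2\pi}\,\jb{\xi'}^{-r}\,\widehat\kappa(x',\xi',\tau)\,\jb{\tau+a\omega}^{-r},\qquad\tau=\frac{\xi_n}{\jb{\xi'}},\quad\omega=\frac{\xi_l}{\jb{\xi'}}.
$$

On the support of $b_a$ we have $c\leq|\omega|\leq1$. There Peetre's inequality gives
$$
\bigl|\partial_\omega^j\partial_\tau^k\jb{\tau+a\omega}^{-r}\bigr|\leq c_{jk}|a|^j\jb{\tau+a\omega}^{-r-j}\leq c'_{jk}\jb a^{-r}\jb\tau^{r+j}.
$$
The powers of $\jb\tau$ are absorbed by the rapid decay of $\widehat\kappa$. Thus the functions $\jb a^rb_a$, written in the variables $(x',\xi',\tau)$, are bounded in $S^{d-r}(\mathcal S)$. By \eqref{symb}, they are bounded in $S^{d-r}$.

The norm of $S_a$ on $H^{-\ell}(\R^n)$ is $O(\jb a^\ell)$, and $r\geq\ell+2$. Hence \eqref{shear} extends by continuity to $v\in H^{-\ell}(\R^n)$. In particular, it holds for $v=\jb D^ru$ with the given $u$. This $v$ belongs to $X^0$, and Lemma~\ref{lem1} yields
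$$
\|\jb D^{r-d}\,b_a(x,D)\,S_av\|_{X^0}\leq c\,\jb a^{L-r}\|v\|_{X^0}.
$$
The right-hand side is integrable in $a$. By Condition~I for $X^0$, we conclude that $K\gamma u\in X^{r-d}$.
\end{proof}

By Proposition~\ref{prop1} for the Dirichlet problem for $\Delta$, the operator $K_\Delta$ identifies $\partial X^s$ with the closed subspace of harmonic functions in $X^s(\Omega)$. So $\partial X^s$ is a Banach space continuously imbedded in $\D(\Gamma)$.

\begin{lemma}\label{lem3}
Let $s,d\in\R$.
\begin{itemize}
\item[(i)] Poisson operators of degree $d$ map $\partial X^s$ into $X^{s-d}$. Trace operators of degree $d$ map $X^s$ into $\partial X^{s-d}$. Pseudodifferential operators of order $d$ on $\Gamma$ map $\partial X^s$ into $\partial X^{s-d}$.
\item[(ii)] $\partial X^s=\gamma X^s$ if $s\geq s_0$.
\item[(iii)] A distribution $u\in\mathcal N_A$ belongs to $X^{s+2q}(\Omega)$ if and only if $Bu\in\mathcal B^s$.
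\end{itemize}
\end{lemma}

\begin{proof}
Put $\Lambda:=(1-\Delta_\Gamma)^{1/2}$ and $W^s:=\Lambda^{s_0-s}\gamma X^{s_0}$. We prove all three assertions with $W$ in place of $\partial X$. Assertion (iii), applied to the Dirichlet problem for $\Delta$, then shows that $W^s=\partial X^s$.

If $K$ has degree $d$, then $K\Lambda^{s_0-s}$ has degree $d+s_0-s$. So $KW^s\subset X^{s-d}$ by Lemma~\ref{lem2}.

Let $R$ be a pseudodifferential operator of order $e$ on $\Gamma$. Since $R=\gamma K_\Delta R$, Lemma~\ref{lem2} gives
$$
R\,\gamma X^r\subset\gamma X^{r-e}\quad\text{if }r\geq s_0\text{ and }r-e\geq s_0.
$$
Taking $R=\Lambda^{\pm(s-s_0)}$, we obtain (ii). Taking $e=0$ and conjugating by powers of $\Lambda$, we obtain the last statement of (i).

The operator \eqref{T} equals $\gamma\,b(x,D)$ with $b=\widehat\kappa(x',\xi',-\xi_n/\jb{\xi'})$, and $b\in S^d$ by \eqref{symb}. Hence a trace operator of degree $s-s_0$ maps $X^s$ into $\gamma X^{s_0}$. If $T$ has degree $d$, this applies to $\Lambda^{s-d-s_0}T$ and gives $TX^s\subset W^{s-d}$. Thus (i) is proved.

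The sufficiency in (iii) follows from \eqref{rep} and (i). For the necessity, let $u\in\mathcal N_A$ be the restriction of $\tilde u\in X^{s+2q}$. Put $h_j:=\Lambda^{-m_j}B_ju$ and $K_j':=K_j\Lambda^{m_j}$. The operators $K'_j$ have degree $0$, and $u-\sum_jK_j'h_j\in C^\infty(\Oc)$ by \eqref{rep}.

Fix a nonzero function $\vartheta\geq0$ in $C_0^\infty((0,\infty))$. In a boundary chart where $K_i'$ has the symbol $\kappa_i$, take the operator \eqref{T} with symbol $\vartheta(t)\overline{\kappa_i}$. Patch these operators together by a nonnegative partition of unity on $\Gamma$ to obtain a trace operator $T_i'$ of degree $0$. Its adjoint maps $C^\infty(\Gamma)$ into smooth functions on $\R^n$ supported in $\Oc$, and such functions are $C^\infty$-limits of elements of $C_0^\infty(\Omega)$. Therefore $T_i'$ annihilates every distribution that vanishes in $\Omega$. Consequently,
$$
\sum_{j=1}^qT_i'K_j'h_j\in T_i'\tilde u+C^\infty(\Gamma)\subset W^{s+2q},\qquad i=1,\dots,q.
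$$

The principal symbol of the matrix $(T_i'K_j')$ is a convex combination of the Gram matrices $\bigl(\int\vartheta\,\overline{\kappa_i}\,\kappa_j\,dt\bigr)$ of the principal symbols. These matrices are positive definite, because linearly independent exponential polynomials remain independent on every interval. So $(T_i'K_j')$ is elliptic of order $0$. Applying its parametrix and (i), we get $h_j\in W^{s+2q}$, that is, $B_ju\in W^{s+2q-m_j}$.
\end{proof}

Now we prove the three assertions of Theorem~\ref{th1}.

\medskip
\textbf{Assertion (i).} We first show that \eqref{gen} is Fredholm for every $s$ with the following property:
\begin{itemize}
\item[$(*)$] $B$ extends from $\mathcal N_A\cap X^{s+2q}(\Omega)$ to a bounded operator $X^{s+2q}(\Omega)\to\mathcal B^s$.
\end{itemize}
Given $(f,g)\in X^s(\Omega)\oplus\mathcal B^s$, extend $f$ to $\tilde f\in X^s$ supported near $\Oc$, and put
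$$
u_0:=(P\tilde f)|_\Omega,\qquad u:=u_0+\sum_{j=1}^qK_j(g_j-B_ju_0).$$
By Lemmas \ref{lem1} and \ref{lem3}, $u\in X^{s+2q}(\Omega)$. By Proposition~\ref{prop2}(ii), $(A,B)u-(f,g)$ is smooth. Thus the range of \eqref{gen} and the smooth data together span the target space.

By \eqref{reg}, the kernel of \eqref{gen} is $N$, and the smooth data in its range form the set $(A,B)C^\infty(\Oc)$. Theorem~0 now shows that the range has codimension $\dim N^+$. So \eqref{gen} is Fredholm with the stated index.

Let $s\geq s_0$. Then $X^{s+2q}(\Omega)\subset H^{2q}(\Omega)$, and $B_j=\gamma\widetilde B_j$ with a differential operator $\widetilde B_j$ of order $m_j$. Hence $(*)$ holds by Lemma~\ref{lem3}(ii). The range satisfies \eqref{orth} by Theorem~0, and comparison of codimensions shows that it is given by \eqref{orth}.

\medskip
\textbf{Assertion (ii).} We claim that if $(u,f)\in\mathcal R_k$ and $f\in X^s$, then
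\begin{equation}\label{equiv}
u\in X^{s+2q}(\Omega)\quad\Longleftrightarrow\quad B(u,f)\in\mathcal B^s.
\end{equation}
Write $AP=I+S$ with a smoothing operator $S$. The map
$$
\pi f:=\bigl((Pf)|_\Omega,\ f+\mathcal O((Sf)|_{\Oc})\bigr)
$$
is continuous from $H^{-k}_{\Oc}(\R^n)$ to $\mathcal R_k$. By Proposition~\ref{prop2}(iii), $B_j\pi f=T_jf$ on the dense subset $C_0^\infty(\Omega)$, and hence for all $f$. For our $f\in X^s$ we therefore have $Pf\in X^{s+2q}$ and, by Lemma~\ref{lem3}(i), $B\pi f\in\mathcal B^s$. The difference $(u,f)-\pi f$ has the form $(w,\mathcal OAw)$ with $w\in\mathcal N_A$. So \eqref{equiv} follows from Lemma~\ref{lem3}(iii).

The operator $\mathcal O$ extends to a bounded map $Y\to X^s$. For $f\in Y$, the distribution $\mathcal Of$ is supported in $\Oc$ and equals $f$ in $\Omega$. Thus $u\mapsto(u,\mathcal OAu)$ imbeds the domain of \eqref{ind}, which is a Banach space, continuously in $\mathcal R_k$ for large $k$. By \eqref{equiv}, the operator \eqref{ind} is well defined and bounded. By Proposition~\ref{prop1}, its kernel is $N$ and its range satisfies \eqref{orth}.

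Conversely, let $(f,g)\in Y\oplus\mathcal B^s$ satisfy \eqref{orth}. Proposition~\ref{prop1} gives a pair $(u,\mathcal Of)\in\mathcal R_k$ with boundary value $g$, provided $k$ is large. Then $u\in X^{s+2q}(\Omega)$ by \eqref{equiv}. So the range is given by the finitely many conditions \eqref{orth}, and \eqref{ind} is Fredholm.

\medskip
\textbf{Assertion (iii).} Let $X$ be reflexive. The mollifications of $v\in X_c$ are bounded in $X$ by Proposition~A(i), so they converge to $v$ weakly. Hence suitable convex combinations of them converge in norm. Every element of $X^s(\Omega)$ differs from some $\jb D^{-s}v$, $v\in X_c$, by a function in $C^\infty(\Oc)$. It follows that $C^\infty(\Oc)$ is dense in $X^s(\Omega)$, and then that $C^\infty(\Gamma)$ is dense in $\partial X^s=\Lambda^{s_0-s}\gamma X^{s_0}$.

Smooth data are now dense in $Y\oplus\mathcal B^s$. They are therefore dense in the range of \eqref{ind}, which is closed and has finite codimension. Their preimages are smooth by \eqref{reg}, and they are dense in the domain by the open mapping theorem.

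Finally, let $u\in\mathcal N_A\cap X^{s+2q}(\Omega)$. In the representation \eqref{rep}, approximate $Bu$ in $\mathcal B^s$ by smooth vectors. This gives functions $u_\nu\in C^\infty(\Oc)$ such that
\begin{equation}\label{approx}
u_\nu\to u\ \text{ in }X^{s+2q}(\Omega),\qquad Bu_\nu\to Bu\ \text{ in }\D(\Gamma)^q.
\end{equation}
Thus every bounded extension of $B$ from $C^\infty(\Oc)$ agrees with $B$ on $\mathcal N_A\cap X^{s+2q}(\Omega)$. So $(*)$ holds whenever \eqref{gen} is bounded. This completes the proof of Theorem~\ref{th1}.

\section{Proofs of Theorems \ref{th2} and \ref{th3} and of the corollaries}\label{sec5}

\subsection{Proof of Theorem \ref{th2}}
Condition~I holds because $X$ is reflexive. We work in a coordinate neighbourhood identified with $\R^n$. For a symbol $b(\xi)$, let $b^\flat(D)$ be the convolution operator whose kernel is that of $b(D)$, smoothly cut off to the unit ball. The symbols of $b^\flat(D)$ and $b(D)$ differ by an element of $S^{-\infty}$.

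\smallskip
\textbf{Step 1: $b^\flat(D)X_c\subset X_c$ for $b(\xi)\in S^0$.} Let $u\in X_c$. Put $U(y):=\zeta(y)\,u(\cdot+y)$, where $\zeta\in C_0^\infty(\R^n)$ equals $1$ for $|y|\leq3$. By Proposition~A(i), $U$ is bounded with values in $X$. By reflexivity it is weakly continuous, and hence strongly measurable. Proposition~\ref{prop3} gives $b^\flat(D_y)U\in L_2(\R^n;X)$. Pairing with a countable dense set of test functions shows that
$$
(b^\flat(D_y)U)(y)=(b^\flat(D)u)(\cdot+y)\quad\text{for almost all }|y|<1.
$$
Thus a translate of $b^\flat(D)u$ belongs to $X_c$, and so does $b^\flat(D)u$ itself.

\smallskip
\textbf{Step 2: $X_c$ admits multiplication by test functions.} Fix $u\in X_c$ and an open ball $Q$. Let $\Sigma:=\{\xi:\xi_1>|\xi|/(2n),\ |\xi|>1\}$. We prove the following statement for all integers $j\geq0$:
\begin{itemize}
\item[$(\mathrm C_j)$] $\zeta\,b(D)u\in X$ for every $\zeta\in C_0^\infty(Q)$ and every $b(\xi)\in S^{-j}$ supported in $\Sigma$.
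\end{itemize}
For large $j$ it follows from Proposition~A(iii). Assume $(\mathrm C_{j+1})$, and let $b$ be as in $(\mathrm C_j)$.

For a real function $\theta\in C_0^\infty(Q)$, define
$$
\Phi(x):=\Bigl(x_1+\int_{-\infty}^{x_1}\bigl(e^{-\theta(t,x_2,\dots,x_n)}-1\bigr)dt,\ x_2,\dots,x_n\Bigr).
$$
This is a diffeomorphism isotopic to the identity. Its inverse has the form $\Psi(y)=(\psi(y),y_2,\dots,y_n)$, where $\nabla\psi$ is bounded and $\partial_1\psi(\Phi(x))=e^{\theta(x)}$. For $y=\Phi(x)$, the first coordinate of $\Psi'(y)^T\xi$ is $e^{\theta(x)}\xi_1$. So there is $\delta>0$ such that $\Psi'(y)^T\xi$ lies in the cone $\{\eta:\eta_1>2\delta|\eta|\}$ for all $y$ and all $\xi\in\Sigma$.

Choose $m(\eta)\in S^0$ equal to the imaginary power $\eta_1^{\,i}=e^{i\log\eta_1}$ for $\eta_1>\delta|\eta|$, $|\eta|>1$. By Step~1 and Proposition~A(i), the operator
$$
Rv:=\bigl(m^\flat(D)(v\circ\Psi)\bigr)\circ\Phi
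$$
preserves $X_c$. It is a properly supported pseudodifferential operator. By the rule for changing variables \cite[Theorem 18.1.17]{H85}, its symbol has the expansion
$$
\sum_\alpha\frac1{\alpha!}\,m^{(\alpha)}\bigl(\Psi'(y)^T\xi\bigr)\,D_z^\alpha e^{i\xi_1[\psi(z)-\psi(y)-\psi'(y)(z-y)]}\Big|_{z=y},\qquad y=\Phi(x).
$$

For large $\xi\in\Sigma$, only the multi-indices $\alpha=(\alpha_1,0,\dots,0)$ contribute. For these, the last factor is a polynomial in $\xi_1$ of degree at most $\alpha_1/2$. If $\alpha_1\geq1$, each of its terms contains a derivative $\partial_1^k\psi(y)$ with $k\geq2$, and so vanishes for $x\notin\operatorname{supp}\theta$. On $\Sigma$ the expansion therefore takes the form
$$
\xi_1^{\,i}\Bigl(e^{i\theta(x)}+\sum_{k\geq1}\zeta_k(x)\,\xi_1^{-k}\Bigr),\qquad\zeta_k\in C_0^\infty(Q).
$$

Put $b_*:=\xi_1^{-i}b\in S^{-j}$ and $b_k:=\xi_1^{-k}b\in S^{-j-k}$. For every $k_0$ we get
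$$
R\,b_*^\flat(D)u-b^\flat(D)u=(e^{i\theta}-1)\,b(D)u+\sum_{k=1}^{k_0}\zeta_k\,b_k(D)u+w_{k_0}.
$$
The remainder $w_{k_0}$ is supported in a compact set independent of $k_0$, and it belongs to any prescribed Sobolev space if $k_0$ is large. Then $w_{k_0}\in X$ by Proposition~A(iii). The left-hand side belongs to $X$ by Step~1, and the sum over $k$ belongs to $X$ by $(\mathrm C_{j+1})$. Hence $(e^{i\theta}-1)b(D)u\in X$.

Replacing $\theta$ by $-\theta$ and subtracting, we get $(\sin\theta)\,b(D)u\in X$. The functions $\sin\theta$ span $C_0^\infty(Q)$, so $(\mathrm C_j)$ is proved.

The same argument works with $\pm x_l$ in place of $x_1$. The resulting $2n$ sets $\Sigma$ cover $\{|\xi|>1\}$. A partition of unity in $\xi$, together with $(\mathrm C_0)$ and Proposition~A(iii), gives $\zeta u\in X$.

\smallskip
\textbf{Step 3: Condition II.} An operator as in Condition~II is a finite sum of operators with kernels compactly supported in coordinate neighbourhoods, plus an operator with range in $C_0^\infty(M)\subset X$. So it suffices to consider an operator $b(x,D)$ of the first kind. By Proposition~A(ii) and (iii), it suffices to apply it to $u\in X_c$.

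Expand the symbol in a Fourier series in $x$:
$$
b(x,\xi)=\sum_{k\in\mathbb Z^n}\zeta(x)e^{i\varepsilon k\cdot x}\,b_k(\xi).
$$
Here $\zeta\in C_0^\infty(\R^n)$, and the coefficients $b_k$ decrease rapidly in $S^0$. By Steps 1 and 2, the bilinear map $(\eta,m)\mapsto\eta\,m(D)u$ takes values in $X$ for test functions $\eta$ supported in $\operatorname{supp}\zeta$ and symbols $m(\xi)\in S^0$. It is therefore continuous. The seminorms of $\zeta e^{i\varepsilon k\cdot x}$ grow polynomially in $k$, so the series for $b(x,D)u$ converges in $X$. This proves Theorem~\ref{th2}.

\subsection{Proof of Corollary \ref{cor1}}
By Theorem~\ref{th2}, the space satisfies the hypotheses of Theorem~\ref{th1}. It is reflexive by Proposition~\ref{prop3}, so assertion (iii) applies as well.

\subsection{Proof of Theorem \ref{th3}}
\textbf{Sufficiency.} If $u\in X\subseteq H^\varphi_{\rm loc}(M)$ and $\Phi\in\Diff(M)$, then $u\circ\Phi-u\in H^\varphi_{\rm comp}(M)\subseteq X$ by Proposition~\ref{prop4}.

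\smallskip
\textbf{Necessity.} By Theorem~\ref{th2}, $X$ admits multiplication by test functions. We again work in a coordinate neighbourhood. For a closed ball $Q$ centred at the origin and $f\in C^\infty(\R^n)$, put
$$
\mathfrak n_Q(f):=\sup\{|(u,f)|:u\in X_Q,\ \|u\|_X\leq1\},\qquad p_Q(\xi):=\mathfrak n_Q(e^{i\xi\cdot x}).
$$
Thus $p_Q(\xi)$ is the norm of the functional $u\mapsto\widehat u(\xi)$ on $X_Q$. It is lower semicontinuous in $\xi$. By Proposition~A(iii), it is positive and locally bounded.

A partition of unity splits an element of $X_{Q'}$ into finitely many translates of elements of $X_Q$, with control of the norms. Translations do not change $|\widehat u|$. Hence $p_Q\asymp p_{Q'}$ for any two balls, and we write $p$ for one of these functions.

Since $\widehat{u\circ g^T}(g\xi)=\widehat u(\xi)/\det g$, Proposition~A(i) now gives $p(g\xi)\asymp p(\xi)$. This holds uniformly in $\xi$ and in $g$ from a compact set of matrices with positive determinant. We take for $g$ the rotations, which are transitive on spheres because $n\geq2$, and the dilations by factors in $[1,2]$. It follows that
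$$
\varphi(t):=1/p(te_1)\in\mathrm{RO}\qquad\text{and}\qquad p(\xi)\asymp1/\varphi(\jb\xi),\quad\xi\in\R^n.
$$

The space $X_Q$ is separable, because countably many functionals separate its points. Let $(u_k)$ be an orthonormal basis of it. Then
$$
\mathfrak n_Q(f)^2=\sum_k|(u_k,f)|^2,\qquad p_Q(\xi)^2=\sum_k|\widehat u_k(\xi)|^2.
$$
For $f\in C_0^\infty(\R^n)$, apply Plancherel's theorem to each function $y\mapsto(u_k,f(\cdot+y))$ and sum over $k$:
\begin{equation}\label{planch}
\int_{\R^n}\mathfrak n_Q(f(\cdot+y))^2\,dy=(2\pi)^{-n}\int_{\R^n}p_Q(\xi)^2|\widehat f(\xi)|^2\,d\xi\asymp\|f\|_{1/\varphi}^2.
\end{equation}

Let $u\in X_Q$. For $y\in Q$, Proposition~A(i) gives
$$
|(u,f)|=|(u(\cdot+y),f(\cdot+y))|\leq c\,\|u\|_X\,\mathfrak n_{2Q}(f(\cdot+y)).
$$
Square this, integrate over $Q$, and use \eqref{planch} for $2Q$. We get $|(u,f)|\leq c\|u\|_X\|f\|_{1/\varphi}$, so $u\in H^\varphi(\R^n)$ by duality.

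Conversely, let $f$ be supported in $Q$. Then $\mathfrak n_Q(f(\cdot+y))$ vanishes for $y\notin2Q$ and is at most $c\,\mathfrak n_{3Q}(f)$ for $y\in2Q$. By \eqref{planch}, $\|f\|_{1/\varphi}\leq c\,\mathfrak n_{3Q}(f)$. Let $w\in H^\varphi(\R^n)$ be supported in the interior of $Q$. Then $|(w,f)|\leq c\,\mathfrak n_{3Q}(f)$ for all such $f$. The Hahn--Banach and Riesz theorems give $v\in X_{3Q}$ equal to $w$ in the interior of $Q$. Multiplying $v$ by a cut-off function, we obtain $w\in X$.

Thus $X_c=H^\varphi_{\rm comp}(\R^n)$ in each coordinate neighbourhood, with $\varphi$ possibly depending on the neighbourhood. If two spaces $H^\varphi$ and $H^\psi$ have the same elements supported in some ball, then $\varphi\asymp\psi$ by the closed graph theorem and \eqref{wave}. This proves the uniqueness. Together with Proposition~\ref{prop4}, it also shows that overlapping neighbourhoods give equivalent functions. As $M$ is connected, a single $\varphi$ serves for all of them. A partition of unity now yields both inclusions, and Theorem~\ref{th3} is proved.

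\subsection{Proof of Corollary \ref{cor2}}
By Theorem~\ref{th3}, $E(\Omega)=H^\psi(\Omega)$ and $F(\Omega)=H^\varphi(\Omega)$ with $\psi,\varphi\in\mathrm{RO}$. Put $u_t:=\zeta e^{itx_1}/\psi(t)$, where $0\neq\zeta\in C_0^\infty(\Omega)$. By \eqref{wave} and the ellipticity of $A$, for large $t$ we have
$$
\|u_t\|_{E(\Omega)}\asymp1,\qquad\|Au_t\|_{F(\Omega)}\asymp t^{2q}\varphi(t)/\psi(t),\qquad Bu_t=0.
$$
Moreover, $u_t\to0$ weakly as $t\to\infty$. A bounded Fredholm operator is bounded above and below on such a family for large $t$. Hence $\psi\asymp\varphi_{2q}$.

Take $X:=F$. Then $X^{2q}(\Omega)=E(\Omega)$. By Lemma~\ref{lem3} and Proposition~\ref{prop4}, $\partial X^s=H^{\varphi_{s-1/2}}(\Gamma)$ for all $s$. It remains to show that $G:=G_1\oplus\dots\oplus G_q$ equals $\mathcal B^0$. By \eqref{approx}, the given extension of $B$ agrees with the generalized boundary value on $\mathcal N_A\cap E(\Omega)$.

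If $g\in\mathcal B^0$, then $u:=\sum_jK_jg_j$ belongs to $E(\Omega)$, and $Bu-g$ is smooth. Hence $g\in G$.

Conversely, let $g\in G$. The range of the given operator is closed and has finite codimension, and smooth data are dense in the target space. So $(0,g)-(A,B)u$ is smooth for some $u\in E(\Omega)$. Then $u\in\mathcal N_A$, and $g\in\mathcal B^0$ by Lemma~\ref{lem3}(iii). The corollary is proved.

\section*{Appendix}

\subsection*{Proof of Proposition A}
(i) Let $\Phi$ be smoothly isotopic to the identity, and let $u\in X_Q$. Cut off the vector field that generates the isotopy. This gives an element of $\Diff(\R^n)\subseteq\Diff(M)$ equal to $\Phi$ near $\Phi^{-1}(Q)$. Hence $u\circ\Phi\in X_c$.

Let $\mathcal C$ be a compact set in the group of affine maps with positive determinant, and let $V$ be a compact neighbourhood of the identity in this group. Choose a ball $Q'$ containing $b^{-1}(Q)$ for all $b\in\mathcal CV^{-1}$. The norm of the operator $X_{Q'}\to X$, $u\mapsto u\circ a$, is a finite and lower semicontinuous function of $a$. By Baire's theorem, it is bounded on a nonempty open set $O\subset V$. Cover $\mathcal C$ by finitely many sets $b_\nu O$ with $b_\nu\in\mathcal CV^{-1}$. The identity $u\circ(b_\nu a)=(u\circ b_\nu)\circ a$ gives the uniform bound.

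(ii) Let $\zeta\in C_0^\infty(\R^n)$ be real and equal to $1$ near $Q$. For small $y$, the map $\Phi_y(x):=x+\zeta(x)y$ belongs to $\Diff(\R^n)$. By Baire's theorem, $\|u\circ\Phi_y\|_X$ is bounded on some nonempty open set of small vectors $y$. Let $k$ be a test function supported in this set, with $\int k=1$. Then
$$
v:=\int k(y)\,(u-u\circ\Phi_y)\,dy\in X_c .
$$
Near $Q$, the difference $u-v$ equals the smooth function $\int k(y)\,u(\cdot+y)\,dy$.

(iii) Since $M$ is connected and $\Diff(M)$ is transitive, some $u\in X$ is nonconstant in our coordinate neighbourhood. Then $v:=u\circ\Phi_y-u$ is a nonzero element of $X_c$ for suitable $\zeta$ and $y$. Choose $\xi\neq0$ with $\widehat v(\xi)\neq0$.

Let $Q$ be an open ball, and let $\eta\in C_0^\infty(\R^n)$ equal $1$ on a sufficiently large ball. By (i), the function
$$
w:=\widehat v(\xi)^{-1}\int\eta(y)\,e^{i\xi\cdot y}\,v(\cdot-y)\,dy
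$$
belongs to $X$, and it equals $e^{i\xi\cdot x}$ on $Q$. If $\theta\in C_0^\infty(Q)$ is real and small in $C^1$, then the maps $\Phi_\pm(x):=x\pm\theta(x)\xi/|\xi|^2$ belong to $\Diff(\R^n)$. Therefore
$$
2i\,e^{i\xi\cdot x}\sin\theta=w\circ\Phi_+-w\circ\Phi_-\in X.
$$
Such functions span $C_0^\infty(Q)$. Hence $C_0^\infty(\R^n)\subset X$.

By the closed graph theorem, $\|f\|_X\leq c\|f\|_{H^\ell(\R^n)}$ for test functions $f$ supported in a fixed ball, with $\ell$ depending on the ball. Mollification gives the first imbedding in (iii). The unit ball of $X_Q$ is a bounded set of distributions with common compact support, so it is bounded in some $H^{-\ell}(\R^n)$. This gives the second imbedding and proves Proposition~A.

\end{document}
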